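\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bW}{\mathbf W}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Fractional Laplacians on arbitrary domains]{Optimal Preconditioner for
Fractional Laplacians on Arbitrary Domains and Unstructured Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a multilevel preconditioner for the integral fractional Laplacian of
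order $s\in(0,1]$ on any shape-regular simplicial grid of any bounded polyhedral
open set. With $N$ unknowns, it is built in $O(N\log N)$ and applied in $O(N)$
operations. The condition number is bounded in terms of the dimension and the shape
regularity alone: no grid hierarchy or Lipschitz condition is needed, and the bound
is uniform in $s$. The method also covers the spectral fractional Laplacian, all
orders $s>0$ on arbitrary finite subsets of a lattice, and Riesz potentials such as
the single layer operator.
\end{abstract}
\maketitle

\section{Introduction}

For $s>0$, let $(-\Delta)^s$ be the Fourier multiplier $|\xi|^{2s}$ on $\R^d$, and
denote its energy by
\[
|v|_s^2:=\int_{\R^d}|\xi|^{2s}|\wh v(\xi)|^2\,d\xi .
\]
If $s<1$, this equals $\frac12C(d,s)\iint|v(z)-v(z')|^2|z-z'|^{-d-2s}\,dz\,dz'$
with $C(d,s)\simeq s(1-s)$. The Dirichlet problem for the \emph{integral}
fractional Laplacian in a bounded open set $\Omega$ is
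\begin{equation}\label{eq:dirichlet}
(-\Delta)^su=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^d\setminus\Omega .
\end{equation}
Linear finite elements turn \eqref{eq:dirichlet} into a system whose $N\times N$
stiffness matrix $\bA$ is dense and ill-conditioned. A preconditioner $\bB$ is
\emph{optimal} if it is applied in $O(N)$ operations and $\cond(\bB\bA)$ is bounded.

Borthagaray, Nochetto, Wu and Xu \cite{BNWX} obtained an optimal BPX
preconditioner that is robust in $s$, for quasi-uniform and bisection hierarchies
on Lipschitz domains. Related multilevel methods appear in \cite{BKM,FMP}, and in
\cite{Fu,SvV} for negative orders. A uniformly contractive multigrid method on
bisection hierarchies was analyzed recently in \cite{FHMP}. These methods refine a
fixed coarse grid, and their constants depend on that grid and on $\Omega$. The
operator preconditioner of \cite{GSU} uses a map of $\Omega$ onto a ball instead.
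Domains with many holes, cracks or components, such as prefractal screens, lie
outside these theories.

Unstructured grids are difficult even for $s=1$. The auxiliary space multigrid
method of Grasedyck, Wang and Xu \cite{GWX} has convergence rate $1-O(1/\log N)$.
For $s=1$ one may also use graph Laplacian solvers. They need linear work for planar
graphs \cite{KM}, and $O(N(\log\log N)^{O(1)})$ randomized work for general sparse
graphs \cite{JS}. They rely on diagonal dominance, which is lost for $s>1$.

In this work we remove both the hierarchy and the dependence on the domain. We give
deterministic preconditioners, built in $O(N\log N)$ and applied in $O(N)$
operations, in the following settings.
\begin{itemize}
\item \emph{Integral Laplacian} (Theorem \ref{tm:main}). On every shape-regular
grid of every polyhedral open set, and for all $s\in(0,1]$, the condition number
depends only on $d$ and the shape regularity. An arbitrary nonnegative diagonal
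matrix may be added to $\bA$.
\item \emph{Spectral Laplacian} (Theorem \ref{tm:spectral}). The same holds, given
one product with the stiffness matrix. On general domains this operator is not
uniformly equivalent to the integral one.
\item \emph{Higher orders} (Theorem \ref{tm:lattice}). For discretizations on an
arbitrary finite subset of $\Z^d$, the condition number depends only on $d$ and on
an upper bound for $s$. This includes the biharmonic operator.
\item \emph{Negative orders} (Theorem \ref{tm:riesz}). For Riesz potentials,
including the single layer operator in $\R^3$, the bound depends on the geometry
only through the shape and local separation of the cells.
\end{itemize}
None of the bounds involves the ratio of the largest to the smallest length scale.
The results concern complexity in exact arithmetic. We have not optimized constants
or run experiments, and we do not treat the compression of $\bA$ or the censored
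Laplacian.

For the integral Laplacian our preconditioner has the form
\begin{equation}\label{eq:intro}
\bB=\diag(h_x^{2s-d})+s\,\Pi B\Pi^t ,
\end{equation}
where $h_x$ is the grid size at the vertex $x$. The factor $s$ is the counterpart
of the coarse-level correction found in \cite{BNWX}. The operator $B$ acts on a
graph of locations and scales that carries a polynomial at each node, and $\Pi$
evaluates these polynomials at the vertices. The domain enters only through
quadratic \emph{potentials} at the nodes. To coarsen, we replace all that lies below
a node by one new potential. The main point is to identify a class of potentials
that can be glued by partitions of unity and that coarsening reproduces \emph{with
the same constant}. The two-level condition number is then independent of the level
and of the coarsening ratio, and a large ratio gives linear cost.

Several ingredients are borrowed. The graph is a hyperbolic filling \cite{BP}. Our
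condition on potentials is a quadratic version of Fefferman's Whitney convexity
\cite{Fe}, and coarse potentials are discrete analogues of polynomial capacities
\cite{Ma}. Duplicating unknowns on overlapping patches and adding local Schur
complements is the idea of auxiliary space multigrid \cite{KLM}. The recursion is of
AMLI type \cite{AV}. Long ranges of inactive scales are skipped in the spirit of
\cite{FIL}.

Section \ref{sec:prelim} gathers standard tools. Section \ref{sec:graph} introduces
the graph, and Section \ref{sec:multi} solves the problem posed on it. Section
\ref{sec:sobolev} relates the graph energy to $|\cdot|_s$. Section \ref{sec:fem}
treats unstructured grids, and Section \ref{sec:orders} higher and negative orders.
The Appendix accounts for the cost of the construction.

\section{Preliminaries}\label{sec:prelim}

We fix an integer $r\ge2$ and assume $0<s\le r-1$ and $N\ge2$. Unless stated
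otherwise, the constants in $\lesssim$ and $\simeq$ depend only on $d$ and $r$.
Except in symbols and kernels, distances refer to the maximum norm, and $B(x,t)$ is
the closed cube of radius $t$. Dyadic cubes are half-open, and $KD$ is the
concentric dilate of a cube $D$. We write $\|\cdot\|$ for the $L^2$-norm, with a
subscript for the set if needed. Operations are counted in the infinite-precision
model of \cite{FIL}: arithmetic, comparisons, $\exp$, $\log$, the floor function,
and the smallest dyadic interval containing two given ones have unit cost.

\begin{lemma}[auxiliary space \cite{Ne,Xu}]\label{lm:aux}
Let $A,\wt A$ be symmetric positive definite (SPD), and let $\iota,\gamma$ be linear
maps with $\gamma\iota=I$, $\iota^t\wt A\iota\le cA$ and $\gamma^tA\gamma\le c\wt A$.
Then $c^{-1}A^{-1}\le\gamma\wt A^{-1}\gamma^t\le cA^{-1}$.
\end{lemma}

\begin{lemma}[weighted inverse inequality]\label{lm:inverse}
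Let $\rho>0$ be $1$-Lipschitz, let $m\ge1$ be an integer and $0\le s\le m$. For
compactly supported $g\in H^m(\R^d)$,
\[
|g|_s^2\le C(d,m)\sum_{i=0}^m\int\rho^{2i-2s}|\nabla^ig|^2 .
\]
\end{lemma}
\begin{proof}
Take a partition of unity $\{\eta_a\}$ subordinate to boundedly overlapping cubes
$B_a=B(z_a,\rho_a/2)$, where $\rho_a=\rho(z_a)$ and
$|\nabla^i\eta_a|\lesssim\rho_a^{-i}$. For $g_a\in H_0^m(B_a)$, the inequality
\[
\Big|\sum_ag_a\Big|_s^2\lesssim\sum_a\rho_a^{-2s}
\big(\|g_a\|^2+\rho_a^{2m}\|\nabla^mg_a\|^2\big)
\]
holds for $s=0$ and $s=m$ by bounded overlap. Interpolation of weighted $L^2$ spaces
gives it uniformly in between. Now set $g_a=\eta_ag$.
\end{proof}

We also use the Plancherel--P\'olya inequality \cite{Tr}. If $\wh f$ is supported in
$\{|\xi|\le2^j\}$ and $Z$ is $2^{-j}$-separated, then for fixed $C$ and $\alpha$
\begin{equation}\label{eq:sampling}
\sum_{x\in Z}2^{-jd}\sup_{B(x,C2^{-j})}|2^{-j|\alpha|}\partial^\alpha f|^2
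\lesssim\|f\|^2 .
\end{equation}

\section{Multiscale graphs}\label{sec:graph}

Let $X\subset\R^d$ consist of $N$ points, translated into the positive orthant.
Choose integers $j_0<j_1$ such that $2^{-j_0}\ge100\diam X$ and distinct points of
$X$ are more than $2^{-j_1}$ apart. The construction has two parameters, a
coarsening ratio $M\in\mathbb N$, $M\ge2$, and an odd integer $K>100$.

\subsection{Samples and nets}
Number $X$ from $0$ to $N-1$ in Morton order, in which the points of each dyadic
cube are consecutive. Let $X^k$ consist of the points whose number is divisible by
$M^k$. Then $X=X^0\supset X^1\supset\cdots$ and $N_k:=\#X^k=\lceil N/M^k\rceil$. We
stop at the first singleton. By construction,
\begin{equation}\label{eq:morton}
\text{a dyadic cube that misses $X^{k+1}$ contains fewer than $M$ points of $X^k$.}
\end{equation}
We now reorder $X$ so that every $X^k$ is an initial segment. The words
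\emph{first} and \emph{later} refer to this new order.

On level $j$, each dyadic cube of side $2^{-j}$ that meets $X$ nominates its first
point. We go through the nominees in order, and accept one if it is more than
$2^{-j}$ away from all those already accepted. The accepted points form a
$2^{-j}$-separated set $\cN_j$, and
\begin{equation}\label{eq:net}
\text{each $x\in X$ is within $2^{1-j}$ of a point of $\cN_j$ that is not later
than $x$.}
\end{equation}

A \emph{node} is a pair $Q=(x_Q,j_Q)$ with $j_0\le j_Q\le j_1$ and
$x_Q\in\cN_{j_Q}$. Its size is $\ell_Q=2^{-j_Q}$. Distinct nodes are
\emph{neighbors}, written $Q\sim Q'$, if $|j_Q-j_{Q'}|\le1$ and
$|x_Q-x_{Q'}|\le10\max\{\ell_Q,\ell_{Q'}\}$. Let $G^k$ be the graph of the nodes
with $x_Q\in X^k$. It has bounded degree and a single node $Q_0$ on level $j_0$.

For each other node $Q$ we use \eqref{eq:net} to fix a \emph{parent} on level
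$j_Q-1$. It is a neighbor of $Q$ and lies in $G^k$ whenever $Q$ does. Every ancestor
$Q'$ of $Q$ satisfies $|x_Q-x_{Q'}|\le4\ell_{Q'}$. We call two nodes \emph{near} if
$\ell_Q\simeq\ell_{Q'}$ and $|x_Q-x_{Q'}|\lesssim\ell_Q$. Near nodes of $G^k$ have
equal or neighboring ancestors a bounded number of levels up. They are therefore
joined in $G^k$ by a path of bounded length.

\subsection{Skeleton and tubes}
The size of $G^k$ is not bounded in terms of $N_k$, but most nodes are trivial. Let
$\square_Q$ be the dyadic cube of side $\ell_Q$ containing $x_Q$. A node $Q\in G^k$
is \emph{thin} in $G^k$ if $j_0<j_Q<j_1$ and
\begin{equation}\label{eq:thin}
\diam(X^k\cap K\square_Q)\le\ell_Q/K .
\end{equation}
The other nodes form the \emph{skeleton} $S^k$. Clearly $S^{k+1}\subset S^k$.

\begin{lemma}[size of the skeleton]\label{lm:skeleton}
The neighbors in $G^k$ of a thin node $(x,j)$ are exactly $(x,j\pm1)$. Moreover,
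$\#S^k\le C(d,K)N_k$.
\end{lemma}
\begin{proof}
Let $Q=(x,j)$ be thin and let $y$ be the first point of $Z=X^k\cap K\square_Q$. For
$|i-j|\le1$, the point of $\cN_i$ that \eqref{eq:net} assigns to $y$ lies in $Z$, so
it is $y$. By separation, $\cN_i\cap Z=\{y\}$. Hence $y=x$, and the first claim
follows.

The well-separated pair decomposition \cite{CK} of a set of $n$ points provides, in
$O(n\log n)$ operations, $O(n)$ pairs $(a,b)$ such that any two points $y\ne y'$ of
the set satisfy $|y-a|+|y'-b|\le|y-y'|/2$ for some pair. If \eqref{eq:thin} fails,
then $K\square_Q$ contains two points of $X^k$ whose distance lies between
$\ell_Q/K$ and $K\ell_Q$. The associated pair determines $Q$ up to $C(d,K)$ choices.
Levels $j_0$ and $j_1$ contribute $N_k+1$ nodes.
\end{proof}

The thin nodes thus form $O(N_k)$ paths, which we call \emph{tubes}. Each tube has a
constant base point and joins two skeleton nodes, its \emph{ends}.

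\subsection{Energies and admissible potentials}
Let $\cP$ be the space of polynomials of degree less than $r$. We set
\[
|P|_{x,\ell}^2:=\sum_{|\alpha|<r}
\Big(\frac{\ell^{|\alpha|}\partial^\alpha P(x)}{\alpha!}\Big)^2,\qquad
[P]_\ell^2:=\sum_{|\alpha|=r-1}
\Big(\frac{\ell^{|\alpha|}\partial^\alpha P}{\alpha!}\Big)^2,
\]
and abbreviate $|P|_Q=|P|_{x_Q,\ell_Q}$, $[P]_Q=[P]_{\ell_Q}$ and
$\omega_Q=\ell_Q^{d-2s}$. Let $J_Qf\in\cP$ be the Taylor polynomial of $f$ at $x_Q$.
A \emph{field} on a graph $G$ of nodes assigns some $P_Q\in\cP$ to each node. Its
Dirichlet energy is
\[
\cD_G(P):=\sum_{Q\in G}\ \sum_{Q'\in G,\,Q'\sim Q}\omega_Q|P_Q-P_{Q'}|_Q^2 .
\]
Near nodes are joined by short paths, so $\cD_{G^k}$ also controls the same sum over
all near pairs in $G^k$. We use this without further comment.

A \emph{potential} at $Q$ is a nonnegative polynomial function $V_Q$ of degree at
most two on $\cP$. We denote its quadratic part by $W_Q$. Completing the square
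shows that
\begin{equation}\label{eq:square}
V_Q(P+P')\le2V_Q(P)+2W_Q(P'),\qquad W_Q(P-P')\le2V_Q(P)+2V_Q(P').
\end{equation}
Let $\zeta_Q(z)=(z-x_Q)/\ell_Q$, and let $\Gamma\ge1$ be a constant to be fixed. The
potential is \emph{admissible} if
\begin{equation}\label{eq:admissible}
W_Q\big(J_Q(\zeta_{Q,i}P)\big)\le\Gamma\,W_Q(P)+\omega_Q[P]_Q^2
\qquad\forall P\in\cP,\ 1\le i\le d .
\end{equation}
For example, $a|P|_Q^2+b(P(x_Q)-y)^2$ is admissible for all $a,b\ge0$ and $y\in\R$.
An \emph{admissible energy} on $G^k$ is a function
\[
E(P)=\cD_{G^k}(P)+\sum_{Q\in G^k}V_Q(P_Q)
\]
with admissible potentials and positive definite quadratic part. For $S\supset S^k$,
its \emph{condensation} to $S$ is obtained by minimizing over the values outside
$S$. By Lemma \ref{lm:skeleton} (size of the skeleton), the condensation is a sum of
$O(\#S)$ terms, each involving at most two nodes.

\begin{lemma}[multiplication]\label{lm:mult}
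Let $Q,Q'$ be near, $L\ge\ell_Q$ and $t=\ell_Q/L$. Assume that
$|\partial^\alpha f|\lesssim L^{-|\alpha|}$ for $|\alpha|\le r$ on a cube containing
$x_Q$ and $x_{Q'}$. Then, for $P,P'\in\cP$,
\begin{equation}\label{eq:comm}
|J_Q(fP)-J_{Q'}(fP')|_Q\lesssim|P-P'|_Q+t^r|P|_{x_Q,L},
\end{equation}
and $|P|_{x_Q,L}$ may be replaced by $[P]_L$ if $f$ is affine. If $V_Q$ is
admissible, then, with a constant that also depends on $\Gamma$,
\begin{equation}\label{eq:multW}
W_Q(J_Q(fP))\lesssim W_Q(P)+\omega_Qt^{2r}|P|_{x_Q,L}^2 .
\end{equation}
\end{lemma}
\begin{proof}
We have $|J_{Q'}(f(P-P'))|_Q\lesssim|P-P'|_Q$. Taylor's theorem bounds
$|(J_Q-J_{Q'})(fP)|_Q$ by $\ell_Q^r$ times the maximum of $|\nabla^r(fP)|$ between
$x_Q$ and $x_{Q'}$. This gives \eqref{eq:comm}. For affine $f$, only $\nabla^{r-1}P$
enters $\nabla^r(fP)$.

Write $P=\sum p_\beta\zeta_Q^\beta$, so that
$|P|_{x_Q,L}^2=\sum t^{-2|\beta|}p_\beta^2$. Applying \eqref{eq:admissible}
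$|\alpha|$ times yields
\[
W_Q(J_Q(\zeta_Q^\alpha P))\lesssim W_Q(P)+\omega_Q\sum_{|\beta|\ge r-|\alpha|}
p_\beta^2 .
\]
The coefficient of $\zeta_Q^\alpha$ in $J_Qf$ is $O(t^{|\alpha|})$, and
$t^{2|\alpha|}\le t^{2r-2|\beta|}$ in the last sum. This proves \eqref{eq:multW}.
\end{proof}

\section{Robust multilevel preconditioning}\label{sec:multi}

All our preconditioners come from the following result.

\begin{theorem}[linear complexity for admissible energies]\label{tm:abstract}
There are $\Gamma$, $M$ and $K_0$, depending only on $d$ and $r$, with the following
property. Let $K\ge K_0$, let $E$ be an admissible energy on $G^0$, and let
$S\supset S^0$ have $O(N)$ nodes. Suppose that the condensation
$P^tAP-2b^tP+\mathrm{const}$ of $E$ to $S$ is given term by term. After $O(N\log N)$
operations, which do not involve the linear terms, one can
\begin{enumerate}
\item[(a)] apply an SPD matrix $B$ with $\frac12A^{-1}\le B\le A^{-1}$ in $O(N)$
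operations;
\item[(b)] compute a field on $S$ with condensed energy at most $2\min E$, by $O(N)$
linear operations on the coefficients of the linear terms.
\end{enumerate}
The constants in the costs depend only on $d$, $r$, $K$ and $\#S/N$.
\end{theorem}

Until Section \ref{sec:cycle} we consider one coarsening step. We write $G=G^k$,
$G'=G^{k+1}$ and $\delta=\dist(\cdot,X^{k+1})$, and $E$ is an admissible energy on
$G$. It is essential that the hidden constants do not depend on $k$, $M$ or $K$.

\subsection{Patches}
Nodes of $G\setminus G'$ are called \emph{fine}. A node is \emph{deep} if
$\ell_Q\le\delta(x_Q)/100$, and deep nodes are fine. We attach to each fine node $Q$
a set $I(Q)\subset G'$ of boundedly many \emph{roots} and functions $\theta_{R,Q}$,
$R\in I(Q)$, that sum to $1$ around $x_Q$.

Consider the Whitney cubes, that is, the maximal dyadic cubes $D$ with
$3D\cap X^{k+1}=\varnothing$. If $D$ has side $\ell_D$, then
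$\ell_D/2\le\delta\le5\ell_D$ on $D^*=\overline{2D}$. Let $\{\theta_D\}$ be the usual
partition of unity subordinate to $\{D^*\}$. For each $D$ such that $D^*$ meets
$X^k$, use \eqref{eq:net} to choose a node $R(D)\in G'$ of size $8\ell_D$ at distance
$O(\ell_D)$ from $D$. Then $\theta_R:=\sum_{R(D)=R}\theta_D$ satisfies
$|\partial^\alpha\theta_R|\lesssim\ell_R^{-|\alpha|}$.
\begin{itemize}
\item If $Q$ is deep, let $I(Q)=\{R(D):x_Q\in D^*\}$ and $\theta_{R,Q}=\theta_R$.
\item If $Q$ is fine but not deep, use \eqref{eq:net} to choose $R\in G'$ near $Q$
with $\ell_R=2\ell_Q$. Let $I(Q)=\{R\}$ and $\theta_{R,Q}=1$.
\end{itemize}

The \emph{core} of a root $R$ is $\{Q:R\in I(Q)\}$. The \emph{patch} $G_R$ consists
of the core, the neighbors of its deep nodes, and all ancestors of these nodes of
size at most $\ell_R/2$. Every $Q\in G_R$ satisfies
\begin{equation}\label{eq:patch}
2\ell_Q\le\ell_R\simeq\ell_Q+\delta(x_Q),\qquad|x_Q-x_R|\lesssim\ell_R .
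\end{equation}
This is clear on the core. Passing from a deep node to a neighbor changes $\delta$
by at most a fifth, and passing to an ancestor $Q'$ changes it by at most
$4\ell_{Q'}$. By \eqref{eq:patch}, each node lies in boundedly many patches, whose
roots are near each other.

We make $G_R\cup\{R\}$ a connected graph. It has the edges of $G$ inside $G_R$, and
an edge to $R$ from each node of $G_R$ of size $\ell_R/2$. Within this graph we
regard $R$ as the parent of these nodes. Let $\cD_R$ be its Dirichlet energy, and let
\[
E_R(P):=\cD_R(P)+\sum_{Q\in G_R}V_Q(P_Q),\qquad t_{Q,R}:=\ell_Q/\ell_R .
\]

\begin{lemma}[Hardy inequality]\label{lm:hardy}
For every field $P$ on $G_R\cup\{R\}$,
\[
\sum_{Q\in G_R}\omega_Qt_{Q,R}^{2r}\lesssim\omega_R,\qquad
\sum_{Q\in G_R}\omega_Qt_{Q,R}^{2r}|P_Q-P_R|_R^2\lesssim\cD_R(P).
\]
\end{lemma}
\begin{proof}
Write $t_Q=t_{Q,R}$. A node $Q'$ has $O(2^{id})$ descendants $i$ levels down. Since
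$r-s\ge1$, the sum of $\omega_Qt_Q^{2r}$ over $Q'$ and its descendants is
$O(\omega_{Q'}t_{Q'}^{2r})$. Taking $Q'=R$ gives the first bound.

Let $a_{Q'}$ be the norm $|\cdot|_{Q'}$ of the difference between $P_{Q'}$ and the
value at its parent. Summing over the nodes $Q'\ne R$ on the path from $Q$ up to
$R$, we get
\[
|P_Q-P_R|_R^2\lesssim\Big(\sum_{Q'}t_{Q'}^{1-r}a_{Q'}\Big)^2
\lesssim\sum_{Q'}t_{Q'}^{-2r}a_{Q'}^2 ,
\]
because $\sum t_{Q'}^2\le1$. Multiply by $\omega_Qt_Q^{2r}$, sum over $Q$, and
exchange the sums.
\end{proof}

\subsection{Coarse potentials}
For $P\in\cP$, let $\wh V_R(P)$ be the minimum of $E_R$ over the fields with value
$P$ at $R$. This is a potential. Its quadratic part $\wh W_R(P)$ is the same minimum
with $W_Q$ in place of $V_Q$.

\begin{lemma}[invariance of admissibility]\label{lm:invariance}
There is $C_1=C_1(d,r)\ge1$, independent of $\Gamma$, such that
\[
\wh W_R\big(J_R(\zeta_{R,i}P)\big)\le(C_1+\Gamma/2)\,\wh W_R(P)+C_1\omega_R[P]_R^2 .
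\]
\end{lemma}
\begin{proof}
Let $(P_Q)$ attain $\wh W_R(P)$. Put $f=\zeta_{R,i}$, and use the competitor
$F_Q=J_Q(fP_Q)$. Since $[P_Q]_R\le[P]_R+|P_Q-P|_R$, Lemma \ref{lm:hardy} (Hardy
inequality) gives
\[
\Sigma:=\sum_{Q\in G_R\cup\{R\}}\omega_Qt_{Q,R}^{2r}[P_Q]_R^2
\lesssim\omega_R[P]_R^2+\wh W_R(P).
\]
The affine case of \eqref{eq:comm} gives $\cD_R(F)\lesssim\wh W_R(P)+\Sigma$. For
$Q\in G_R$ we have $f=f(x_Q)+t\zeta_{Q,i}$, where $|f(x_Q)|\lesssim1$ and
$t=t_{Q,R}\le\frac12$. As $t^2[P_Q]_Q^2=t^{2r}[P_Q]_R^2$, condition
\eqref{eq:admissible} implies
\[
W_Q(F_Q)\le\big(2f(x_Q)^2+2t^2\Gamma\big)W_Q(P_Q)+2\omega_Qt^{2r}[P_Q]_R^2 .
\]
Sum over $Q$ and use $2t^2\le\frac12$.
\end{proof}

We now fix $\Gamma=2C_1$ and define
\[
V_R':=\frac{V_R+\wh V_R}{1+C_1}\quad\text{if $R$ is a root},\qquad
V_R':=V_R\quad\text{for all other }R\in G' .
\]
By the lemma, \emph{these potentials are admissible with the same $\Gamma$}. They
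define the coarse energy $E'=\cD_{G'}+\sum_{R\in G'}V_R'$.

\subsection{Two-level equivalence}
An element $U$ of the auxiliary space consists of a field $P$ on $G'$ and, for each
root $R$, an independent field $P^R$ on $G_R$. We set $P^R_R=P_R$ and
\[
\wt E(U):=\cD_{G'}(P)+\sum_{R\in G'\text{ not a root}}V_R(P_R)
+\frac1{1+C_1}\sum_{\text{roots }R}\big(V_R(P_R)+E_R(P^R)\big).
\]
Minimizing $\wt E$ over the patch fields gives exactly $E'$. Let $\iota$ copy a field
on $G$ to $G'$ and to all patches. Conversely, we glue by
\[
(\gamma U)_Q:=P_Q\quad(Q\in G'),\qquad
(\gamma U)_Q:=\sum_{R\in I(Q)}J_Q(\theta_{R,Q}P_Q^R)\quad(Q\text{ fine}).
\]
Then $\gamma\iota=I$.

\begin{lemma}[two-level equivalence]\label{lm:two}
There is $C_2=C_2(d,r)\ge1$ such that $\wt E(\iota P)\le C_2E(P)$ and
$E(\gamma U)\le C_2\wt E(U)$ for all $P$ and $U$.
\end{lemma}
\begin{proof}
The first bound holds because the patches have bounded overlap and the added edges
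join near nodes. For the second, let $\beta_R$ be the maximum of $|P_R-P_{R'}|_R$
over the nodes $R'\in G'$ near $R$, and put
\[
e_Q^2:=\sum_{R:\,Q\in G_R}\omega_Qt_{Q,R}^{2r}\big(|P_Q^R-P_R|_R^2+\beta_R^2\big).
\]
Lemma \ref{lm:hardy} (Hardy inequality) gives $\sum_Qe_Q^2\lesssim\wt E(U)$. Fix
$R_Q\in I(Q)$ for fine $Q$, and let $R_Q=Q$ for $Q\in G'$. The edges and potentials
of $G'$ already occur in $\wt E$. We treat the others in three steps.

\smallskip\noindent\emph{Step 1: edges between deep nodes $Q,Q'$.} Let
$I=I(Q)\cup I(Q')$. Both nodes belong to $G_R$ for all $R\in I$, and
$\sum_{R\in I}\theta_R=1$ around $x_Q$ and $x_{Q'}$. Hence
\[
(\gamma U)_Q-(\gamma U)_{Q'}=\sum_{R\in I}\Big(J_Q\big(\theta_R(P_Q^R-P_{R_Q})\big)
-J_{Q'}\big(\theta_R(P_{Q'}^R-P_{R_Q})\big)\Big).
\]
By \eqref{eq:comm} with $L=\ell_R$, the energy of this edge is at most a constant
times $\sum_{R\in I}\omega_Q|P_Q^R-P_{Q'}^R|_Q^2+e_Q^2$.

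\smallskip\noindent\emph{Step 2: edges $Q\sim Q'$ with an endpoint that is not deep.}
Now $\delta\lesssim\ell_Q$ at both endpoints. By \eqref{eq:patch}, all their roots
are near $Q$. Therefore $\omega_Q|(\gamma U)_Q-P_{R_Q}|_Q^2\lesssim e_Q^2$, and
likewise for $Q'$. It remains to bound $\omega_Q|P_{R_Q}-P_{R_{Q'}}|_Q^2$. Each near
pair of $G'$ occurs boundedly often, so these terms sum to $O(\cD_{G'}(P))$.

\smallskip\noindent\emph{Step 3: potentials at fine nodes.} We write
\[
(\gamma U)_Q=P_Q^{R_Q}+\sum_{R\in I(Q)}J_Q\big(\theta_{R,Q}(P_Q^R-P_Q^{R_Q})\big).
\]
Then \eqref{eq:square} and \eqref{eq:multW} give
$V_Q((\gamma U)_Q)\lesssim\sum_{R\in I(Q)}V_Q(P_Q^R)+e_Q^2$. Summation completes the
proof.
\end{proof}

The lemma applies equally to the quadratic parts, since the $W_Q$ are themselves
admissible potentials. If the quadratic part of $\wt E$ vanishes at $U$, then
$\gamma U=0$ and all polynomials in $U$ coincide, so $U=0$. Hence the quadratic parts
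of $\wt E$ and $E'$ are positive definite, and $E'$ is an admissible energy.

\subsection{Condensation}
We next show that the coarsening step never needs to look inside a tube.

\begin{lemma}[patches and tubes]\label{lm:tubes}
If $K\ge K_0(d,r)$, then every root lies in $S^k$, and a tube of $G$ that meets $G_R$
lies in $G_R$ together with its ends. No thin node is joined to a root by an added
edge. Moreover, $\#(G_R\cap S^k)\le C(d,r,K)M$.
\end{lemma}
\begin{proof}
There are two points of $X^k$ in $B(x_R,C\ell_R)$ at mutual distance $\simeq\ell_R$.
Indeed, take a core node $Q$. If it is deep, use $x_Q$ and $x_R$. Otherwise use $x_Q$
and the point of $\cN_{j_Q}\cap X^{k+1}$ that \eqref{eq:net} assigns to $x_R$.
Consequently, for any fixed $c>0$ and $K$ large, neither $R$ nor a node of $G_R$ of
size at least $c\ell_R$ is thin. By \eqref{eq:patch}, we may choose $c$ so small that
every thin $Q\in G_R$ and its two neighbors are deep and smaller than $\ell_R/2$.

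Let $Q\in G_R$ be thin. Its upper neighbor is its parent, so it lies in $G_R$. For
the lower neighbor there are three cases. If $Q$ is in the core, all its neighbors
are in $G_R$. If $Q$ is a neighbor of a deep core node, the two are deep with the
same base point, so $Q$ is in the core. If $Q$ is a proper ancestor of a node of
$G_R$, the path between them passes through the lower neighbor. Thus both neighbors
lie in $G_R$, and the claim about tubes follows by induction.

For the last claim, \eqref{eq:patch} shows that only $C(K)$ nodes of $G_R$ have size
at least $c\ell_R/K$. For the others, if $c$ is small,
$K\square_Q\subset\{z\in B(x_R,C\ell_R):\delta(z)\ge c\ell_R\}$. This set is covered
by $O(1)$ dyadic cubes that miss $X^{k+1}$. By \eqref{eq:morton}, it contains $O(M)$
points of $X^k$. We apply the counting argument of Lemma \ref{lm:skeleton} (size of
the skeleton) to these points.
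\end{proof}

We condense $E$ to $S^k$, and $\wt E$ to the copies of nodes of $S^k$. By Lemma
\ref{lm:tubes}, each tube term of the second condensation is a known multiple of a
tube term of the first. The maps $\iota$ and $\gamma$ act node by node, so they
restrict to the skeleton. Taking minima over the thin nodes shows that Lemma
\ref{lm:two} (two-level equivalence) holds for the condensed energies with the same
$C_2$.

Let $A_k$ and $\wt A_k$ be the matrices of their quadratic parts, and let $A_{k+1}$
be that of $E'$ condensed to $S^{k+1}$. We obtain $A_{k+1}$ from $\wt A_k$ by two
exact eliminations. The first removes the patch unknowns, which form independent
blocks of size $O(M)$. The second removes $(S^k\cap G')\setminus S^{k+1}$. These
nodes lie on tubes of $G'$, so the system is block tridiagonal. Hence
\begin{equation}\label{eq:block}
\wt A_k^{-1}=F_k+H_kA_{k+1}^{-1}H_k^t,
\end{equation}
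where $F_k\ge0$ is the inverse of the eliminated block, padded with zeros, and $H_k$
is the minimal energy extension. Both are prepared and applied in $C(M,K)N_k$
operations. The same eliminations produce the terms of the condensed $E'$.

\subsection{The multilevel cycle: Proof of Theorem \ref{tm:abstract}}\label{sec:cycle}
A block tridiagonal elimination reduces $S$ to $S^0$, so we assume $S=S^0$. We
coarsen repeatedly. The last skeleton has two nodes, and there we invert exactly.
Assume $\frac12A_{k+1}^{-1}\le B_{k+1}\le A_{k+1}^{-1}$ and define
\[
\wh B_k:=C_2^{-1}\gamma(F_k+H_kB_{k+1}H_k^t)\gamma^t,\qquad
B_k:=\sum_{i=0}^{\nu-1}(I-\wh B_kA_k)^i\wh B_k,\qquad\nu:=\lceil2C_2^2\rceil .
\]
By \eqref{eq:block} and Lemma \ref{lm:aux} (auxiliary space), the spectrum of
$\wh B_kA_k$ lies in $[1/\nu,1]$. Since $B_kA_k=I-(I-\wh B_kA_k)^\nu$, we recover
$\frac12A_k^{-1}\le B_k\le A_k^{-1}$.

The number $\nu$ does not depend on $M$, so we may choose $M=2\nu$. One application
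of $B_k$ takes $O(N_k)$ operations and $\nu$ applications of $B_{k+1}$. On all levels
that occur, $N_{k+i}\le2M^{1-i}N_k$. The total cost is therefore
$O(\sum_i\nu^iN_{k+i})=O(N_k)$, which proves (a).

For (b), suppose we have a coarse field with energy at most $2\min E'$. We extend it
optimally to the auxiliary space and apply $\gamma$. Since
$\min E'=\min\wt E\le C_2\min E$, the result has energy at most $2C_2^2\min E$. Let
$b_k$ be the vector of linear coefficients on level $k$. Each step
$P\mapsto P-B_k(A_kP-b_k)$ divides the excess over $\min E$ by at least $4$. A fixed
number of steps thus restores the factor $2$. All operations are linear in the data,
and their total number is $O(\sum_kN_k)$.

The eliminations cost $O(N)$ in total. The graphs and patches are constructed in
$O(N\log N)$ operations in Appendix \ref{sec:impl}. \qed

\section{Fractional Sobolev norms on the graph}\label{sec:sobolev}

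From now on $\cD=\cD_{G^0}$. Suppose that each $x\in X$ has a radius $h_x$, a power
of two, with $B(x,100h_x)\cap X=\{x\}$. We choose the levels so that
$2^{-j_1}\le h_x\le2^{-j_0}$. By \eqref{eq:net}, there is a node $Q_x$ with base
point $x$ and size $h_x$. The local scale is the $1$-Lipschitz function
\[
\rho(z):=\min_{x\in X}(|z-x|+h_x).
\]
A node is \emph{relevant} if $\ell_Q\ge h_{x_Q}$. It is \emph{near $z$} if
$\ell_Q\simeq\rho(z)$ and $|x_Q-z|\lesssim\rho(z)$.

Every $z$ with $\rho(z)\le2\ell_{Q_0}$ has a relevant node $Q(z)$ near it. If
$\rho(z)\ge\ell_{Q_0}$, take $Q_0$. Otherwise apply \eqref{eq:net} to a point $x$
attaining $\rho(z)$, on the level with $\rho(z)\le\ell<2\rho(z)$. The resulting node
$Q$ has either $x_Q=x$ or $100h_{x_Q}<2\ell$, and is relevant in both cases.

\begin{lemma}[extension]\label{lm:ext}
For every field $P$ on $G^0$ there are $u\in C_c^\infty(\R^d)$ and a function $a\ge0$
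such that $u=P_{Q_x}$ on $B(x,h_x/2)$ for all $x\in X$, $u=0$ where
$\rho>2\ell_{Q_0}$, and
\begin{equation}\label{eq:ext1}
|u|_s^2+\int\rho^{-2s}a^2\lesssim s^{-1}\cD(P)+\omega_{Q_0}|P_{Q_0}|_{Q_0}^2 .
\end{equation}
Moreover, for each fixed $m\ge0$ and each relevant node $Q$ near $z$,
\begin{equation}\label{eq:ext2}
\rho(z)^m|\nabla^m(u-P_Q)(z)|\lesssim a(z).
\end{equation}
\end{lemma}
\begin{proof}
A node $(x,j)$ that is not relevant only has neighbors with base point $x$. We may
thus replace its value by $P_{Q_x}$ without increasing $\cD$.

On level $j$, take smooth functions $\psi_Q$ supported in $B(x_Q,4\ell_Q)$ whose sum
is $1$ where $\dist(\cdot,X)\le2^{-j}$. Take a cutoff $\chi_j$ supported in
$\{\dist(\cdot,X)<2^{-j}\}$ and equal to $1$ where $\dist(\cdot,X)\le2^{-j-1}$. All
their derivatives of order $m$ are $O(2^{jm})$. Define
\[
p_j=\sum_{j_Q=j}\psi_QP_Q,\qquad g_j=\chi_j(p_j-p_{j-1}),\qquad
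u=\chi_{j_0}P_{Q_0}+\sum_{j_0<j\le j_1}g_j .
\]
We have $g_j=\chi_j\sum\psi_Q\psi_{Q'}(P_Q-P_{Q'})$, where the sum is over neighbors
on levels $j$ and $j-1$. Hence
\[
\sum_j2^{2js}\big(\|g_j\|^2+2^{-2jr}\|\nabla^rg_j\|^2\big)\lesssim\cD(P).
\]
Since $\sum_j2^{-2js}(1+|2^{-j}\xi|^{2r})^{-1}\lesssim s^{-1}|\xi|^{-2s}$, the
Cauchy--Schwarz inequality for $\sum_j\wh g_j(\xi)$ gives
$|\sum_jg_j|_s^2\lesssim s^{-1}\cD(P)$. The term $\chi_{j_0}P_{Q_0}$ is bounded by
scaling.

Let $|z-x|<2^{-j}$ for some $x\in X$. If $h_x>2^{-j}$, then $p_j=p_{j-1}=P_{Q_x}$
around $z$. Otherwise $\rho(z)\le2^{1-j}$. Hence $g_j$ vanishes around $z$ if
$2^{-j}<\rho(z)/2$, whereas $\chi_j=1$ around $z$ if $2^{-j}>2\rho(z)$. The sum
defining $u$ therefore telescopes, and only nodes near $z$ contribute to it. This
gives the stated values of $u$. It also gives \eqref{eq:ext2} if we let $a(z)$ be
the sum of $|P_Q-P_{Q'}|_Q$ over the pairs near $z$, plus $|P_{Q_0}|_{Q_0}$ if $Q_0$
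is near $z$. A node $Q$ is near a set of points of measure $O(\ell_Q^d)$, which
yields the bound on $a$.
\end{proof}

The converse must gain a factor $s$. As in \cite{BNWX}, this is achieved by
spreading each frequency over about $1/s$ levels.

\begin{lemma}[$s$-uniform decomposition]\label{lm:decomp}
For every $v\in H^s(\R^d)$ there is a field $P$ with $\cD(P)\lesssim s|v|_s^2$ and
\begin{equation}\label{eq:decomp}
\sum_Q\ell_Q^{-2s}\|v-P_Q\|_{D_Q}^2\lesssim|v|_s^2
\end{equation}
for every boundedly overlapping family of sets $D_Q\subset B(x_Q,C\ell_Q)$, indexed
by some of the nodes. The constant in \eqref{eq:decomp} also depends on $C$ and on
the overlap.
\end{lemma}
\begin{proof}
Let $\mu(t)=(1-t^{2s})_+$, $\wh f_j(\xi)=\mu(2^{-j}|\xi|)\wh v(\xi)$ and
$P_Q=J_Qf_{j_Q}$. For $t\le1$ we have $|\mu(t)-\mu(2t)|\lesssim st^{2s}$ and
$\mu(t)\le2s\log(1/t)$, and both functions vanish for $t>1$. With $t=2^{-j}|\xi|$ we
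have $2^{2js}=|\xi|^{2s}t^{-2s}$. Summing geometric series, we obtain
\begin{equation}\label{eq:LP}
\sum_{j\in\Z}2^{2js}\big(\|f_j-f_{j-1}\|^2+2^{-2jr}\|\nabla^rf_j\|^2\big)
\lesssim s|v|_s^2 .
\end{equation}
By Taylor's theorem and \eqref{eq:sampling}, the left side controls both $\cD(P)$ and
$\sum_Q\ell_Q^{-2s}\|f_{j_Q}-P_Q\|_{D_Q}^2$.

Put $e_j=2^{js}(v-f_j)$. By bounded overlap, it remains to show that
$\int\sup_je_j^2\lesssim|v|_s^2$. Since
$t^{-2s}(1-\mu(t))^2=\min\{t^{2s},t^{-2s}\}$, we have
$\sum_j\|e_j\|^2\lesssim s^{-1}|v|_s^2$. The identity
$e_j-e_{j-1}=(2^s-1)e_{j-1}-2^{js}(f_j-f_{j-1})$ and \eqref{eq:LP} then give
$\sum_j\|e_j-e_{j-1}\|^2\lesssim s|v|_s^2$. Finally,
$\sup_je_j^2\le\sum_j|e_j-e_{j-1}|\,|e_j+e_{j-1}|$ almost everywhere. In the
Cauchy--Schwarz inequality the powers of $s$ cancel.
\end{proof}

\section{Robust preconditioner for unstructured grids}\label{sec:fem}

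Let $\cT$ be any finite conforming family of closed $d$-simplices in $\R^d$, and let
$\Omega$ be the interior of their union. Let $X$ be the set of the $N$ vertices that
lie in $\Omega$, and let $h_T=\diam T$. We call $\cT$ \emph{$\sigma$-regular} if each
$T$ contains a ball of radius $h_T/\sigma$, and $h_T\le\sigma h_{T'}$ whenever $T$
and $T'$ share a vertex in $X$. For $d\ge2$ the second condition follows from the
first, with a larger $\sigma$.

Let $\phi_x$, $x\in X$, be the hat functions, extended by zero. We identify
$v\in\mathbb V:=\operatorname{span}\{\phi_x\}$ with its vector of nodal values, so
that $v^t\bA v=|v|_s^2$. In this section $r=2$, and constants depend only on $d$ and
$\sigma$.

\begin{theorem}[uniform preconditioning on unstructured grids]\label{tm:main}
Let $\cT$ be $\sigma$-regular, $s\in(0,1]$ and $\bW=\diag(w_x)$ with $w_x\ge0$. The
SPD matrix $\bB$ in \eqref{eq:B} below is built in $O(N\log N)$ operations, is
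applied in $O(N)$ operations, and satisfies
\[
\cond\big(\bB(\bA+\bW)\big)\le C(d,\sigma).
\]
The constants in the costs also depend only on $d$ and $\sigma$.
\end{theorem}

\subsection{Geometry and definition of the preconditioner}
Let $h_x$ be the largest power of two with $B(x,100h_x)\subset\{\phi_x>0\}$. Then
$h_x\simeq h_T$ for $T\ni x$, and $\rho\lesssim h_T$ on such $T$. We use the graph of
Section \ref{sec:sobolev} with $2^{-j_0}\ge100\diam\Omega$. A simplex is \emph{inner}
if all its vertices belong to $X$. Let $Y$ be the union of $X$ and the inner
simplices.

Across a thin gap in $\Omega$, simplices of very different sizes may be close to each
other. The next lemma shows that this is harmless.

\begin{lemma}[geometry of the grid]\label{lm:geom}
On the support of $\phi_x$ we have $\phi_x+\rho|\nabla\phi_x|\lesssim\rho/h_x$. On
inner simplices, $\rho\simeq h_T$. For every $z\notin Y$ there is a cube of size
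$\simeq\rho(z)$, at distance $O(\rho(z))$ from $z$, that misses $Y$.
\end{lemma}
\begin{proof}
We have $|\nabla\phi_x|\lesssim1/h_x$ on $\R^d$. Let $x'$ attain $\rho(z)$. If
$x'=x$, then $\rho(z)\ge h_x$. Otherwise $\phi_x(x')=0$, so that
$\phi_x(z)\lesssim|z-x'|/h_x$. This proves the first claim. The second follows
because the hat functions sum to $1$ on an inner simplex.

Let $z\notin Y$. The cube $B(z,\rho(z)/2)$ contains at most one point $x\in X$, since
such a point has $h_x\ge\rho(z)/2$. If this cube meets no inner simplex, a subcube
will do. Otherwise, move along a segment inside it from $z$ until first meeting an
inner simplex $T$. Then $h_T\simeq\rho(z)$. Since $T\subset\Omega$, the meeting point
also lies in a simplex $T'$ that is not inner. By conformity, $T'$ shares a vertex
with $T$. Hence $h_{T'}\simeq\rho(z)$, and the interior of $T'$ misses $Y$.
\end{proof}

Let $\kappa$ be a large power of two. We \emph{mark} a relevant node $Q$ if there is
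a dyadic cube $D_Q\subset B(x_Q,\kappa\ell_Q)$ of side $\ell_Q/\kappa$ with
\[
D_Q\cap Y=\varnothing,\qquad3D_Q\cap X=\varnothing .
\]
By Lemma \ref{lm:geom}, we can fix $\kappa=\kappa(d,\sigma)$ so that $Q_0$ and all
nodes $Q(z)$ with $z\notin Y$ are marked. On $D_Q$ we have $\rho\simeq\ell_Q$, so
these cubes have bounded overlap.

We next fix $K=K(d,\sigma)\ge K_0$ so large that every relevant thin node $Q$ is
marked. This is possible because an inner simplex that meets $B(x_Q,4\ell_Q)$ has
diameter $O(\ell_Q)$. Its vertices then lie in $K\square_Q$, and \eqref{eq:thin}
gives $Y\cap B(x_Q,4\ell_Q)\subset B(x_Q,\ell_Q/K)$.

Set $(\Pi P)_x=P_{Q_x}(x)$ and $\bH=\diag(h_x^{d-2s})$. Define
\[
E_0(P):=\cD(P)+s\sum_{Q\text{ marked}}\omega_Q|P_Q|_Q^2,\qquad
F(P,v):=s^{-1}E_0(P)+(v-\Pi P)^t\bH(v-\Pi P).
\]
We prove below that, for all $v\in\mathbb V$,
\begin{align}
|v|_s^2&\lesssim F(P,v)\quad\text{for every field }P,\label{eq:bounded}\\
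F(P,v)&\lesssim|v|_s^2\quad\text{for some field }P.\label{eq:stable}
\end{align}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Consider the quadratic form $F(P,v)+v^t\bW v$. By \eqref{eq:bounded} and
\eqref{eq:stable}, its minimum over $P$ is equivalent to $v^t(\bA+\bW)v$. Its minimum
over $v$ is $s^{-1}E(P)$, where
\[
E(P)=E_0(P)+s\sum_{x\in X}\frac{h_x^{d-2s}w_x}{h_x^{d-2s}+w_x}P_{Q_x}(x)^2 .
\]
This energy is admissible; it is definite because $Q_0$ is marked. Let $A$ be the
matrix of its condensation to $S=S^0\cup\{Q_x:x\in X\}$, which is computed in
Appendix \ref{sec:impl}. Take $B$ from Theorem \ref{tm:abstract}(a), and set
\begin{equation}\label{eq:B}
\bB:=(\bH+\bW)^{-1}+s\,(\bH+\bW)^{-1}\bH\,\Pi B\Pi^t\,\bH(\bH+\bW)^{-1}.
\end{equation}
With $A^{-1}$ in place of $B$, this is the $v$-block of the inverse of the matrix of
$F+v^t\bW v$. That block is the inverse of the Schur complement onto $v$, so
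$\bB\simeq(\bA+\bW)^{-1}$. For $\bW=0$ we obtain \eqref{eq:intro}.
\end{proof}

\subsection{Boundedness: Proof of \eqref{eq:bounded}}
Lemma \ref{lm:inverse} (weighted inverse inequality) with $m=1$ and Lemma
\ref{lm:geom} (geometry of the grid) give $\bA\lesssim\bH$. We may therefore assume
that $v=\Pi P$. Take $u$ and $a$ from Lemma \ref{lm:ext} (extension), and add to
$a(z)$ the norms $|P_Q|_Q$ of the marked nodes near $z$. Then
\begin{equation}\label{eq:offY}
|u|_s^2+\int\rho^{-2s}a^2\lesssim s^{-1}E_0(P),\qquad
\rho^m|\nabla^mu|\lesssim a\quad\text{outside }Y,
\end{equation}
where the second bound is \eqref{eq:ext2} for the marked node $Q(z)$. By Lemma
\ref{lm:inverse} again, it suffices to show that $g=v-u$ satisfies
\[
\int\rho^{-2s}(|g|+\rho|\nabla g|)^2\lesssim\int\rho^{-2s}a^2 .
\]

Let $z$ lie in an inner simplex $T$. The nodes $Q_x$ of the vertices of $T$ are near
$z$. By \eqref{eq:ext2}, their affine polynomials differ by $O(a(z))$ on $T$. Fix one
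of them, $P_Q$. Then $v-P_Q$ is affine on $T$ with vertex values $O(a(z))$, and
\eqref{eq:ext2} gives $|g|+\rho|\nabla g|\lesssim a$ at $z$.

Outside $Y$, the contribution of $u$ is covered by \eqref{eq:offY}. There $v$
vanishes except on simplices $T$ that have a vertex in $X$ but are not inner. On the
part of such a $T$ where all barycentric coordinates exceed $1/(2d+2)$, we have
$\rho\simeq h_T$ by Lemma \ref{lm:geom}. For $z$ in that part, \eqref{eq:ext2} and
\eqref{eq:offY} give $|v(x)|\lesssim a(z)$ at all vertices $x$ of $T$. Using Lemma
\ref{lm:geom} and $s\le1$, we conclude that
\[
\int_T\rho^{-2s}(|v|+\rho|\nabla v|)^2\lesssim h_T^{d-2s}\max_Tv^2
\lesssim\int_T\rho^{-2s}a^2 .
\]
This proves \eqref{eq:bounded}.

\subsection{Stable decomposition: Proof of \eqref{eq:stable}}
Let $v_T$ be the mean of $v$ on $T$. The inequality
$\sum_Th_T^{-2s}\|v-v_T\|_T^2\lesssim|v|_s^2$ holds on $H^1(\R^d)$ for $s=0$ and
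$s=1$. By interpolation it holds uniformly in between. For $v\in\mathbb V$ it reads
\begin{equation}\label{eq:osc}
\sum_Th_T^{2-2s}\|\nabla v\|_T^2\lesssim|v|_s^2 .
\end{equation}
If $T$ is not inner, then $v$ vanishes at one of its vertices, so its nodal values
on $T$ are $O(h_T|\nabla v|)$. Lemma \ref{lm:geom} then gives
$|v|\lesssim\rho|\nabla v|$ on $T$. Therefore
\begin{equation}\label{eq:hardyY}
\int_{\R^d\setminus Y}\rho^{-2s}v^2\lesssim|v|_s^2 .
\end{equation}

Take $P$ from Lemma \ref{lm:decomp} ($s$-uniform decomposition). For marked $Q$ we
have $\omega_Q|P_Q|_Q^2\simeq\ell_Q^{-2s}\|P_Q\|_{D_Q}^2$. Thus \eqref{eq:decomp} and
\eqref{eq:hardyY} give $E_0(P)\lesssim s|v|_s^2$. Finally, choose a simplex
$T_x\ni x$ for each $x\in X$. Since $v-P_{Q_x}$ is affine on $T_x$,
\[
h_x^{d-2s}(v(x)-P_{Q_x}(x))^2\lesssim h_x^{-2s}\|v-P_{Q_x}\|_{T_x}^2 .
\]
A second use of \eqref{eq:decomp} proves \eqref{eq:stable}.

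\subsection{The spectral Laplacian}
Let $s\in(0,1)$, let $a_{\rm sp}$ be the form of the $s$-th power of the Dirichlet
Laplacian $-\Delta_\Omega$, and let $\bA_{\rm sp}$ be its Galerkin matrix. This form
is not equivalent to $|\cdot|_s^2$ uniformly in $\Omega$. For instance, if $s<\frac12$,
cutting a cube by many sufficiently thin gaps makes the first spectral eigenvalue
large and leaves the integral one bounded. A diagonal matrix accounts for the
difference. Let $X^\circ$ be the set of vertices that belong only to inner simplices.

\begin{theorem}[spectral Laplacian]\label{tm:spectral}
Let $w_x$ be the row sum of $\bA_{\rm sp}$ for $x\in X^\circ$, and $w_x=0$ otherwise.
Then $w_x\ge0$ and $\bA_{\rm sp}\simeq\bA+\bW$. Hence \eqref{eq:B} satisfies
$\cond(\bB\bA_{\rm sp})\le C(d,\sigma)$.
\end{theorem}
\begin{proof}
Let $p_t$ be the Dirichlet heat kernel, and let $c_s\simeq s(1-s)$ be defined by
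$\lambda^s=c_s\int_0^\infty(1-e^{-\lambda t})t^{-1-s}dt$. This formula gives (cf.\
\cite{SV})
\[
a_{\rm sp}(v,v)=\tfrac12\iint_{\Omega\times\Omega}\mathsf k(z,z')(v(z)-v(z'))^2
+\int_\Omega qv^2,
\]
where $\mathsf k=c_s\int_0^\infty p_t\,t^{-1-s}dt$ and
$q=c_s\int_0^\infty(1-e^{t\Delta_\Omega}1)\,t^{-1-s}dt$. Comparison with the free heat
kernel shows that $0\le\mathsf k\le C(d,s)|z-z'|^{-d-2s}$. The exit time bound
$1-e^{t\Delta_\Omega}1\lesssim\min\{1,t/\dist(\cdot,\partial\Omega)^2\}$ shows that
$0\le q\lesssim\dist(\cdot,\partial\Omega)^{-2s}$. Moreover,
$|v|_s^2\le a_{\rm sp}(v,v)$, by interpolation of the zero extension between $L^2$ and
$H_0^1$.

Let $\eta=\sum_{x\in X}\phi_x$, so that $0\le\eta\le1$ and $\eta=1$ on $Y$. For
$x\in X^\circ$ we have $\phi_x(1-\eta)=0$. Hence
\[
w_x=a_{\rm sp}(\eta,\phi_x)=\int\psi_x,\qquad
\psi_x(z):=\phi_x(z)\Big(q(z)+\int_\Omega\mathsf k(z,z')(1-\eta(z'))\,dz'\Big)\ge0 .
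\]

\noindent\emph{Step 1: upper bound.} The double integral in $a_{\rm sp}$ is at most
$|v|_s^2$, and $\int qv^2\lesssim\sum_xv(x)^2\int q\phi_x^2$. For $x\in X^\circ$ the
last integral is at most $w_x$. For other $x$ it is $O(h_x^{d-2s})$, since
$\phi_x\lesssim\min\{1,\dist(\cdot,\partial\Omega)/h_x\}$. Each such $x$ lies in a
simplex that is not inner, so these terms are bounded by \eqref{eq:osc}.

\smallskip\noindent\emph{Step 2: lower bound.} Let $x\in X^\circ$ and $z\in T\ni x$.
The hat functions of the vertices of $T$ sum to $1$ at $z$ and have gradients
$O(1/h_x)$. Thus $\dist(z,\partial\Omega)\gtrsim h_x$ and
$1-\eta(z')\lesssim|z-z'|/h_x$. If $\eta(z')\ne1$, then $\phi_x(z')=0$, so that also
$\phi_x(z)\lesssim|z-z'|/h_x$. Since $h_x\simeq\rho(z)$ and $\rho$ is Lipschitz,
\begin{equation}\label{eq:twosided}
\phi_x(z)(1-\eta(z'))\lesssim\min\Big\{1,\frac{|z-z'|^2}{\rho(z)^2}\Big\}
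\simeq\min\Big\{1,\frac{|z-z'|^2}{\rho(z')^2}\Big\}.
\end{equation}
The integral of $C(d,s)|y|^{-d-2s}\min\{1,|y|^2/t^2\}$ over $y\in\R^d$ is
$O(t^{-2s})$, uniformly in $s$. Hence $\psi_x\lesssim h_x^{-2s}$, and \eqref{eq:osc}
gives
\[
\sum_xw_xv(x)^2\lesssim|v|_s^2+\sum_{x\in X^\circ}\int\psi_xv^2 .
\]
In the part of $\psi_x$ involving $\mathsf k$ we use
$v(z)^2\le2(v(z)-v(z'))^2+2v(z')^2$, and integrate the second term in $z$ by means of
\eqref{eq:twosided}. The last sum is then bounded by a multiple of
$a_{\rm sp}(v,v)+\int_{\R^d\setminus Y}\rho^{-2s}v^2$. We conclude with
\eqref{eq:hardyY} and $|v|_s^2\le a_{\rm sp}(v,v)$.
\end{proof}

\section{Higher and negative orders}\label{sec:orders}

\subsection{Arbitrary positive orders}
Theorem \ref{tm:abstract} uses no maximum principle, so it extends beyond $s=1$. For
finitely supported $v:\Z^d\to\R$, let
\[
|v|_{s,\Z}^2:=\int_{[-\pi,\pi]^d}|\xi|^{2s}
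\Big|\sum_xv(x)e^{-ix\cdot\xi}\Big|^2d\xi .
\]
Up to scaling and spectral equivalence, this is the energy of $(-\Delta)^s$ in a
basis of sufficiently smooth uniform B-splines. It is also equivalent to the energy
of the $s$-th power of the finite difference Laplacian on $\Z^d$.

\begin{theorem}[uniform preconditioning on lattice sets]\label{tm:lattice}
Let $0<s\le r-1$, let $\Lambda\subset\Z^d$ be any set of $N$ points, and let $\bA$ be
the matrix of $|\cdot|_{s,\Z}^2$ on the functions supported in $\Lambda$. There is an
SPD matrix $\bB$, built in $O(N\log N)$ and applied in $O(N)$ operations, with
$\cond(\bB\bA)\le C(d,r)$.
\end{theorem}
\begin{proof}
Blending local Lagrange interpolants by a smooth translation-invariant partition of
unity gives $\varphi\in C_c^\infty$, supported in some $B(0,L)$ with
$L\in\mathbb N$, such that $\mathcal Iv=\sum_xv(x)\varphi(\cdot-x)$ interpolates $v$
and $\mathcal I$ reproduces $\cP$. By the Strang--Fix conditions, $\wh\varphi$
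vanishes to order $r$ on $2\pi\Z^d\setminus\{0\}$. Hence
$|\mathcal Iv|_s\lesssim|v|_{s,\Z}$.

Let $X=\{x\in\Z^d:\dist(x,\Lambda)\le L\}$, $h_x=2^{-7}$ and
$Y=\bigcup_{x\in X}B(x,\frac12)$. Then $\#X\lesssim N$ and
$\rho\simeq1+\dist(\cdot,X)$. The last assertion of Lemma \ref{lm:geom} is evident
for this $Y$. We define the marked nodes, $E_0$ and $F$ as in Section \ref{sec:fem}.
Each point of $X$ has another one at distance $1$. So for large $K$, relevant thin
nodes have size at least $K$ and are again marked. We claim that
$\min_PF(P,v)\simeq|v|_{s,\Z}^2$ for $v$ supported in $\Lambda$.

Given $v$, apply Lemma \ref{lm:decomp} ($s$-uniform decomposition) to $\mathcal Iv$.
This function vanishes on each $D_Q$, so $E_0(P)\lesssim s|v|_{s,\Z}^2$. Equivalence
of norms in finite dimensions gives
$|v(x)-P_{Q_x}(x)|\lesssim\|\mathcal Iv-P_{Q_x}\|_{B(x,1)}$, and \eqref{eq:decomp}
bounds the rest of $F$.

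Conversely, given $P$, take $u$ and $a$ as in \eqref{eq:offY}. Let $\chi$ be a cutoff
with bounded derivatives that equals $1$ on $Y$ and vanishes on $\Z^d\setminus X$.
The restriction of $\chi u$ to $\Z^d$ is $\Pi P$, extended by zero. Put $m=r+d$.
Poisson summation and the Cauchy--Schwarz inequality give
$|\Pi P|_{s,\Z}\lesssim|\chi u|_s+|\chi u|_m$. We bound $|(1-\chi)u|_s^2$ and
$|(1-\chi)u|_m^2$ by $\int\rho^{-2s}a^2$, using Lemma \ref{lm:inverse},
\eqref{eq:offY} and $\rho\gtrsim1$. The same bound for $|u|_m^2$ follows from
\eqref{eq:ext2}, since $\nabla^mP_Q=0$. Hence $|\Pi P|_{s,\Z}^2\lesssim s^{-1}E_0(P)$.
Finally, $|v-\Pi P|_{s,\Z}$ is bounded by the $\ell^2$-norm, which proves the claim.

We conclude as in the proof of Theorem \ref{tm:main}, with $w_x=0$ on $\Lambda$ and
the limiting value $w_x=\infty$ on $X\setminus\Lambda$.
\end{proof}

\subsection{Riesz potentials}
Let $T_1,\dots,T_N$ be simplices of dimension $d'$ in $\R^d$, $1\le d'\le d$, with
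barycenters $x_i$ and $d'$-dimensional measures $|T_i|$. We assume only that
\begin{equation}\label{eq:cells}
|T_i|\ge(\diam T_i/\sigma)^{d'},\qquad
\dist(x_i,T_l)\ge\diam T_i/\sigma\quad(l\ne i).
\end{equation}
The Galerkin matrix of $(-\Delta)^{-s}$ for piecewise constants is a multiple of
\[
\mathbf G_{il}=\frac1{|T_i||T_l|}\int_{T_i}\int_{T_l}|z-z'|^{2s-d}.
\]
For $d=3$, $d'=2$ and $s=1$, this is the single layer matrix. The surface may have
any number of components, openings and junctions, provided that the triangles resolve
its gaps in the sense of \eqref{eq:cells}.

\begin{theorem}[uniform preconditioning of Riesz potentials]\label{tm:riesz}
Assume \eqref{eq:cells}, $(d-d')/2<s\le1$ and $s<d/2$. There is an SPD matrix $\bB$,
built in $O(N\log N)$ and applied in $O(N)$ operations, with
$\cond(\bB\mathbf G)\le C(d,s,\sigma)$.
\end{theorem}
\begin{proof}
Here $r=2$, and constants may depend on $s$ and $\sigma$. We write $u_Z$ for the mean
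of $u$ on $Z$. By duality, $y^t\mathbf G^{-1}y$ is a fixed multiple of
\[
\Phi(y):=\inf\{|u|_s^2:\ u\in C_c^\infty(\R^d),\ u_{T_i}=y_i\text{ for all }i\}.
\]
Let $X=\{x_i\}$. Choose powers of two $h_i\simeq\diam T_i$ such that $B(x_i,100h_i)$
meets no other cell, and let $B_i=B(x_i,h_i/2)$. We first show that
\begin{equation}\label{eq:trace}
\sum_ih_i^{d-2s}|u_{T_i}-u_{B_i}|^2\lesssim|u|_s^2 .
\end{equation}
Let $\wh f$ be supported in $\{|\xi|\le2^l\}$, and consider the sum of
$h_i^d|f_{T_i}-f_{B_i}|^2$ over the cells with $h_i=2^{-j}$. If $l\le j$, it is
$O(2^{4(l-j)}\|f\|^2)$ by \eqref{eq:sampling}, because the two means agree on affine
functions. If $l>j$, we cover the cells by cubes of side $2^{-l}$, and
\eqref{eq:sampling} gives $O(2^{(d-d')(l-j)}\|f\|^2)$. Since $(d-d')/2<s<2$, a
Littlewood--Paley decomposition of $u$ and Young's inequality yield \eqref{eq:trace}.

Now consider the admissible energy
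\[
E_y(P):=\cD(P)+\omega_{Q_0}|P_{Q_0}|_{Q_0}^2
+\sum_ih_i^{d-2s}(P_{Q_{x_i}}(x_i)-y_i)^2 .
\]
We claim that $\min E_y\simeq\Phi(y)$. Given a competitor $u$, take $P$ from the proof
of Lemma \ref{lm:decomp} ($s$-uniform decomposition). The term at $Q_0$ is
$O(|u|_s^2)$ by the Cauchy--Schwarz inequality in Fourier space, since $s<d/2$. The
last sum is $O(|u|_s^2)$ by \eqref{eq:trace} and by \eqref{eq:decomp} for the disjoint
cubes $B_i$.

Conversely, given $P$, take $u$ from Lemma \ref{lm:ext} (extension). Then
$u_{B_i}=P_{Q_{x_i}}(x_i)$, so \eqref{eq:trace} gives
$\sum_ih_i^{d-2s}(y_i-u_{T_i})^2\lesssim E_y(P)$. Let $b_i$ be a standard bump
supported in $B_i$ with mean $1$ on $T_i$. Then $u+\sum_i(y_i-u_{T_i})b_i$ is a
competitor. Its energy is $O(E_y(P))$ by Lemma \ref{lm:inverse}, as $\rho\simeq h_i$
on $B_i$. This proves the claim.

The condensation of $E_y$ to $S=S^0\cup\{Q_{x_i}\}$ is a quadratic form in $(P,y)$
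with $O(N)$ nonzero entries. Theorem \ref{tm:abstract}(b) provides a linear map $L$
such that its value at $(Ly,y)$ is at most $2\min E_y$. We define $y^t\bB y$ to be
this value, so that $\bB\simeq\mathbf G^{-1}$. The map $L$ is a composition of $O(N)$
elementary linear operations. Hence so is $L^t$, and $\bB$ is applied in $O(N)$
operations.
\end{proof}

\appendix
\section{Implementation and cost of the construction}\label{sec:impl}

\noindent\emph{Queries.} We sort $X$ in Morton order. For each $k$ we store $X^k$ in a
balanced tree that records the first point and the bounding box of each subtree. A
dyadic cube corresponds to an interval of this order. In $O(\log N)$ operations we
can therefore find the first point and the diameter of the part of $X^k$ in a union
of $O(1)$ dyadic cubes.

\smallskip\noindent\emph{Skeletons.} Call a nominee on level $j$ \emph{isolated} if
it satisfies \eqref{eq:thin} with $k=0$. By the proof of Lemma \ref{lm:skeleton}
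(size of the skeleton), an isolated nominee is accepted exactly if it is the first
point of $X\cap K\square_Q$. The same proof lists the $O(N)$ other nominees, over all
levels, from the well-separated pairs. We process these in order; each decision
involves $O(1)$ earlier nominees. Afterwards, the nodes of a given level around a
given point are found in $O(\log N)$ operations. We obtain $S^{k+1}$ from $S^k$ by
testing \eqref{eq:thin}, and the tubes by sorting $S^k$ by base point and level.

\smallskip\noindent\emph{Patches.} After $O(N_k\log N)$ preprocessing, an approximate
nearest neighbor query \cite{AMNSW} gives $\delta(x)$ up to a factor $2$ in
$O(\log N)$ operations. Then $O(1)$ further queries give the Whitney cubes around $x$,
their roots, and the Taylor coefficients of $\theta_R$ at $x$. We generate
$G_R\cap S^k$ from the skeleton nodes of the core by adding neighbors and following
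parents, crossing each tube in one step. By bounded overlap, this takes $O(N_k\log N)$
operations for all roots together. The sum over $k$ is $O(N\log N)$.

\smallskip\noindent\emph{Marking.} For a relevant node $Q\in S$ we test $O(1)$ cubes
$D$. If $3D\cap X=\varnothing$, then $\rho\simeq\ell_Q$ on $D$. By Lemma
\ref{lm:geom} (geometry of the grid), an inner simplex meeting $D$ then has vertices
$x$ with $Q_x$ near $Q$. So only $O(1)$ simplices need to be examined. In the lattice
case, $O(1)$ lattice points need to be examined.

\smallskip\noindent\emph{Initial condensation.} In all our applications $S$ contains
the nodes $Q_x$. On each path of $G^0\setminus S$, the potentials are therefore
$c\,\omega_Q|P|_Q^2$ with one constant $c\in\{0,s\}$. In the monomial basis centered
at the base point, the energy of the path splits into scalar forms
$\sum_j\lambda^j(\alpha(p_{j+1}-p_j)^2+\beta p_j^2)$. Their Euler--Lagrange equations
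are three-term recurrences with constant coefficients. Each path is thus condensed in
closed form in $O(1)$ operations, whatever its length.

\end{document}
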